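# The forcing classification of countable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathbb P(L)$ be the poset of copies of a linear order $L$. We determine when two countable linear orders have equivalent posets of copies in every forcing extension. In ZFC, every countable scattered order of infinite Hausdorff rank gives the Lévy collapse $\mathrm{Col}(\omega_1,\mathfrak c)$. In finite rank, the forcing is determined by a finite forest computed from the order. We construct a single model in which non-isomorphic forests give inequivalent forcings, so the classification is optimal.

## 1. Introduction

A *copy* of a linear order $L$ is a suborder isomorphic to $L$. Let $\mathbb P(L)$ be the set of copies, ordered by inclusion. Write $P\equiv Q$ if the Boolean completions $\operatorname{ro}(P)$ and $\operatorname{ro}(Q)$ are isomorphic. The problem is to classify the posets $\mathbb P(L)$, for countable $L$, up to $\equiv$.

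### Previous results

- Kurilić and Todorčević [13] proved that if $L$ is not scattered, then $\mathbb P(L)$ is Sacks forcing followed by a σ-closed forcing.
- Kurilić [9] proved that if $L$ is infinite and scattered, then $\mathbb P(L)$ is atomless, has size $\mathfrak c$, and has a σ-closed separative quotient. Under CH it is therefore equivalent to $P(\omega)/\mathrm{Fin}$.
- For infinite countable ordinals, Kurilić [10] found a product decomposition and weakened CH to $\mathfrak h=\omega_1$. See [11, 12] for the subsequent development.
- Shelah and Spinas [16, 17] constructed, for each $n\ge1$, a model in which $\mathbb P(\omega\cdot n)$ and $\mathbb P(\omega\cdot(n+1))$ have different distributivity numbers. Hernández-Hernández [8] did the same for $\mathbb P(\omega)$ and $\mathbb P(\omega^2)$.

To my knowledge, no countable linear order was known to give the Lévy collapse in ZFC, and no model was known in which countable linear orders give infinitely many inequivalent forcings. Distributivity numbers cannot separate all the $\mathbb P(\omega^n)$, since they form a non-increasing sequence of cardinals.

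### New results

**Theorem A (ZFC).** *If $L$ is countable and scattered of infinite Hausdorff rank, then $\mathbb P(L)\equiv\mathrm{Col}(\omega_1,\mathfrak c)$.*

A *forest* is a finite partial order $F$ in which the predecessors of each element form a chain. For $v\in F$, let $|v|$ be the number of elements $\le v$, and let $v^-$ be the immediate predecessor of $v$. If $v$ is minimal, $v^-$ is a formal symbol $*$, with $|*|=0$. Let $F^+$ be $F$ with a new least element. An *initial embedding* of forests is an isomorphism onto a downward closed subset.

The poset $P_F$ consists of the families $p=(p_v)_{v\in F}$, with $p_v\subseteq\mathbb N^{|v|}$, such that
$$p_v=\bigcup_{s\in p_{v^-}}\{s\}\times p(v,s),$$
where $p_*=\mathbb N^0=\{\langle\rangle\}$ and each *section* $p(v,s)\subseteq\mathbb N$ is infinite. The order is coordinatewise inclusion. For a filter $G$ on $P_F$, let $G_v$ be the filter on $\mathbb N^{|v|}$ generated by $\{p_v:p\in G\}$. It is an ultrafilter when $G$ is generic.

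Two orders are *equimorphic* if each embeds in the other. A nonempty order $L$ is *indecomposable* if $L=A+B$ implies that $L$ embeds in $A$ or in $B$. To a countable scattered $L$ of finite Hausdorff rank we assign a forest $F(L)$ by the following recursion, justified in Section 4.

1. If $|L|\le1$, then $F(L)=\emptyset$.
2. If $L=L_0+\dots+L_{m-1}$, where each $L_i$ is indecomposable and no $L_i+L_{i+1}$ is, then $F(L)=\bigsqcup_iF(L_i)$.
3. An infinite indecomposable $L$ is equimorphic to $(K_1+\dots+K_r)\cdot\omega$ or $(K_1+\dots+K_r)\cdot\omega^*$, where the $K_j$ are indecomposable, of smaller rank, and none embeds in another. Then $F(L)=\bigsqcup_jF(K_j)^+$.

**Theorem B (ZFC).** *If $L$ is countable and scattered of finite Hausdorff rank, then $\mathbb P(L)\equiv P_{F(L)}$. This forcing adds no sequences of ordinals of length less than the tower number $\mathfrak t$.*

Let $S=\{\delta<\omega_2:\operatorname{cf}\delta=\omega_1\}$. For ultrafilters, $\cong$ denotes Rudin–Keisler isomorphism.

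**Theorem C.** *Assume CH and $\diamondsuit(S)$. There is a ccc extension $V^*$, with $\mathfrak c=\aleph_2$, in which the following hold for all forests $E$ and $F$.*

*(a) $P_F$ adds no $\omega_1$-sequences of ordinals.*

*(b) If $G$ is $P_F$-generic over $V^*$ and $H\in V^*[G]$ is $P_E$-generic over $V^*$, then there is an initial embedding $\varphi:E\to F$ with $H_v\cong G_{\varphi(v)}$ for all $v\in E$.*

*In particular, in $V^*$ we have $P_E\equiv P_F$ only if $E\cong F$, and no $P_F$ is equivalent to $\mathrm{Col}(\omega_1,\mathfrak c)$.*

**Corollary D (Classification).** *For countable linear orders $L$ and $L'$, the equivalence $\mathbb P(L)\equiv\mathbb P(L')$ holds in every forcing extension if and only if one of the following holds:*

1. *neither order is scattered;*
2. *both are scattered of infinite Hausdorff rank;*
3. *both are scattered of finite Hausdorff rank and $F(L)\cong F(L')$.*

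*In the model $V^*$ there are no other equivalences.*

Here are some consequences.

- The forest of an ordinal $\omega^{n_1}+\dots+\omega^{n_k}<\omega^\omega$, with $n_1\ge\dots\ge n_k$, consists of chains of lengths $n_1,\dots,n_k$. So consistently the limit ordinals $\le\omega^\omega$ give pairwise inequivalent forcings, while in ZFC all countable ordinals $\ge\omega^\omega$ give the same forcing.
- In ZFC, $\mathbb P(\mathbb Z\cdot\omega)\equiv\mathbb P(\omega^2\cdot2)$. The forest of $\mathbb Z\cdot\omega^2$ branches, so in $V^*$ its forcing is not that of any countable ordinal.
- Under MA+¬CH, a countable scattered order has a cardinal-preserving poset of copies exactly when its Hausdorff rank is finite. By [7], this is exactly when it has finite big Ramsey degrees.

Besides textbook facts, the proofs use the quoted theorems of [9] and [13] and three theorems of Laver stated below.

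## 2. Preliminaries

### Forcing

Write $p\le^*q$ if every extension of $p$ is compatible with $q$. This preorder defines the separative quotient. The next lemma is the base tree argument of [2, 1].

**Lemma 1.** *Let $P$ be separative, atomless and σ-closed, of size at most $\mathfrak c$. If some $\aleph_1$ dense open sets have empty intersection, then $P\equiv\mathrm{Col}(\omega_1,\mathfrak c)$.*

*Proof.* Choose maximal antichains $\mathcal A_\alpha$ $(\alpha<\omega_1)$ inside the given dense sets, each refining the earlier ones. By separativity, every condition is compatible with two members of some $\mathcal A_\alpha$. Iterate this along $2^{<\omega}$ and take lower bounds along the branches. It follows that every condition is compatible with $\mathfrak c$ members of a single $\mathcal A_\alpha$.

By a recursion of length $\mathfrak c$, choose $c_\alpha:\mathcal A_\alpha\to\mathfrak c$ so that whenever a condition is compatible with $\mathfrak c$ members of $\mathcal A_\alpha$, the function $c_\alpha$ maps those members onto $\mathfrak c$. Evaluating the $c_\alpha$ on the generic filter gives a surjection $\omega_1\to\mathfrak c$. By the standard characterization of the collapse, an atomless σ-closed forcing of size $\mathfrak c$ with this property is equivalent to $\mathrm{Col}(\omega_1,\mathfrak c)$. ∎

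Let $\mathbb P^\uparrow(L)$ be the poset of subsets of $L$ that contain a copy. The poset $\mathbb P(L)$ is dense in it. The following fact is known.

**Lemma 2.** *Equimorphic orders have equivalent posets of copies.*

*Proof.* Suppose $L''\subseteq L'\subseteq L$ and $L''\cong L$. The cones of $\mathbb P^\uparrow(L)$ below $L'$ and $L''$ are $\mathbb P^\uparrow(L')$ and $\mathbb P^\uparrow(L'')\cong\mathbb P^\uparrow(L)$. Apply the Sikorski–Tarski form of the Cantor–Bernstein theorem for complete Boolean algebras. ∎

### Laver's theorems

**(L1)** [14] Let $M_m$ $(m<\omega)$ be countable linear orders with labellings $h_m:M_m\to\omega+1$. There are $m<m'$ and an order embedding $f:M_m\to M_{m'}$ such that $h_m(a)\le h_{m'}(f(a))$ for all $a$. In particular, embeddability of countable orders is well-founded.

**(L2)** [14] Every countable scattered order is a finite sum of indecomposable orders. Every infinite indecomposable countable scattered order is equimorphic to an $\omega$-sum or $\omega^*$-sum of indecomposable orders, each of which embeds in infinitely many of the summands.

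**(L3)** [15] For every scattered $M$ there is $n<\omega$ such that, for every finite partition of $M$, some union of at most $n$ parts contains a copy of $M$.

Statement (L1) is Laver's better-quasi-order theorem for labelled orders, with labels in a well-order.

**Lemma 3.** *For every scattered $M$ there is a finite set $\mathfrak U(M)$ of ultrafilters on $M$, possibly principal, such that every set belonging to all of them contains a copy of $M$.*

*Proof.* Assume $M\neq\emptyset$ and take $n$ from (L3). For a finite partition $\pi$, consider the tuples $(u_1,\dots,u_n)\in(\beta M)^n$ for which the union of the parts selected by the $u_i$ contains a copy. This set of tuples is nonempty and clopen, and it shrinks when $\pi$ is refined. By compactness, one tuple works for all $\pi$. ∎

### Rank

We use a rank that behaves well under unions. Put $\operatorname{rk}\emptyset=-1$, and $\operatorname{rk}C\ge0$ for every nonempty order $C$. For $\alpha>0$, put $\operatorname{rk}C\ge\alpha$ if for all $\beta<\alpha$ and $n<\omega$ there are subsets $C_1<\dots<C_n$ of $C$, each of rank at least $\beta$. Rank is monotone under embeddings and has two further properties.

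**(R1)** $\operatorname{rk}(C\cup D)=\max(\operatorname{rk}C,\operatorname{rk}D)$ for subsets $C,D$ of a linear order.

This follows by induction. Given $2n$ successive subsets of $C\cup D$ of rank $\ge\beta$, either $n$ of them meet $C$ in rank $\ge\beta$, or $n$ of them meet $D$ in rank $\ge\beta$.

**(R2)** An $\omega$-sum or $\omega^*$-sum of orders of rank $\le\beta$ has rank $\le\beta+1$.

Indeed, of any two nonempty subsets $C_1<C_2$, one lies in finitely many summands.

By these facts and Hausdorff's theorem, countable scattered orders have countable rank, and finite Hausdorff rank implies finite rank. The converse follows from (L2) and Lemma 7 below. So the words "finite rank" are unambiguous.

If $K$ is nonempty, countable and scattered, then $K+K$ does not embed in $K$, since otherwise $\operatorname{rk}K\ge\operatorname{rk}K+1$.

## 3. Infinite rank: proof of Theorem A

The main combinatorial step is an avoidance lemma. Its bound $\beta$ is independent of both $\rho$ and $\mathcal C$.

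**Lemma 4.** *Let $M$ be a countable linear order and $\lambda$ a limit ordinal. There is $\beta<\lambda$ with the following property. Whenever $\rho<\lambda$ and $\mathcal C$ is a countable family of subsets of $M$ of rank $\le\rho$, some copy $M'\subseteq M$ satisfies $\operatorname{rk}(M'\cap C)\le\beta$ for all $C\in\mathcal C$.*

*Proof.* Otherwise, recursively choose $\rho_0\le\rho_1\le\dots<\lambda$ and families $\{C_{m,k}:k<\omega\}$ of sets of rank $\le\rho_{m+1}$, the $m$th family witnessing that $\beta=\rho_m$ fails. Let $h_m(a)$ be the least $k$ with $a\in C_{m,k}$, or $\omega$ if there is none.

By (L1), there are $m<m'$ and an embedding $f:M\to M$ with $h_m\le h_{m'}\circ f$. Then
$$f^{-1}[C_{m',k}]\subseteq C_{m,0}\cup\dots\cup C_{m,k}.$$
By (R1), $\operatorname{rk}(f[M]\cap C_{m',k})\le\rho_{m+1}\le\rho_{m'}$ for all $k$. This contradicts the choice of the $m'$th family. ∎

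Now fix a countable scattered $L$ with $\operatorname{rk}L=\lambda+m$, where $\lambda$ is a nonzero limit ordinal and $m<\omega$.

Call two points equivalent if the interval between them has rank $<\lambda$. By (R1), this is an equivalence relation with convex classes. Choose a point $a$ in each class, and split the class into a *left cell*, consisting of its points $<a$, and a *right cell*, consisting of its points $\ge a$.

A subset of a right cell is *bounded* if it has an upper bound in that cell. For left cells we use lower bounds. Bounded sets have rank $<\lambda$. Every subset of a cell is an $\omega$-sum or $\omega^*$-sum of bounded, possibly empty, sets.

**Lemma 5.** *If $C\subseteq L$ and $\operatorname{rk}(C\cap\Omega)<\lambda$ for every cell $\Omega$, then $C$ contains no copy of $L$.*

*Proof.* We show by induction on $k<\omega$ that, for convex $J\subseteq L$,
$$\operatorname{rk}(C\cap J)\ge\lambda+k\quad\Longrightarrow\quad\operatorname{rk}J\ge\lambda+k+1.$$
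For $k=0$, (R1) shows that $J$ meets infinitely many equivalence classes. So $J$ contains arbitrarily many disjoint intervals of rank $\ge\lambda$. For the induction step, apply the hypothesis to the convex hulls of the sets $C_1<\dots<C_n$ in the definition of rank. Taking $J=L$ and $k=m$ gives $\operatorname{rk}C<\operatorname{rk}L$. ∎

Let $\mathcal C$ be a countable family of subsets of $L$. Call a copy $B$ *thin over* $\mathcal C$ if for each cell $\Omega$ there are an ordinal $\beta_\Omega<\lambda$ and a partition of $B\cap\Omega$ into bounded sets, called *pieces*, such that:

**(T1)** each bounded subset of $\Omega$ meets only finitely many pieces;

**(T2)** if $Q\subseteq\Omega$ is a piece, $C\in\mathcal C$ and $\operatorname{rk}C\le\operatorname{rk}Q$, then $\operatorname{rk}(Q\cap C)\le\beta_\Omega$.

**Lemma 6.** *Every copy $A$ of $L$ contains a copy that is thin over $\mathcal C$.*

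*Proof.* We replace each $A\cap\Omega$ by an isomorphic subset. By symmetry, let $\Omega$ be a right cell. If $A\cap\Omega$ is bounded, keep it as one piece and let $\beta_\Omega$ bound its rank.

Otherwise, by well-foundedness, $A\cap\Omega$ has a nonempty final segment $M$ that embeds in each of its own nonempty final segments. Write
$$A\cap\Omega=Q_*+M,\qquad M=\sum_{n<\omega}M_n,$$
with each $M_n$ nonempty and bounded. Take $\beta$ from Lemma 4 for $M$ and $\lambda$, and an increasing cofinal sequence $(w_n)$ in $\Omega$.

Suppose bounded sets $Q_0,\dots,Q_{n-1}$ have been chosen. There is a copy of $M$ inside $M$ above these sets and above $w_n$. Applying Lemma 4 inside that copy gives an embedding $f$ of $M$ into it such that
$$\operatorname{rk}(f[M]\cap C)\le\beta\quad\text{whenever }C\in\mathcal C\text{ and }\operatorname{rk}C\le\operatorname{rk}M_n.$$
Put $Q_n=f[M_n]$. This set is bounded by any point of $f[M_{n+1}]$.

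Replace $A\cap\Omega$ by $Q_*+\sum_nQ_n$, with these summands as pieces, and put $\beta_\Omega=\max(\beta,\operatorname{rk}Q_*)$. ∎

**Proof of Theorem A.** We construct maximal antichains $\mathcal A_\alpha\subseteq\mathbb P(L)$ for $\alpha<\omega_1$. Each $B\in\mathcal A_\alpha$ will be $\le^*$ a member of every earlier antichain; call these members its predecessors. We require $B$ to be thin, with fixed witnesses, over the countable family of all pieces of its predecessors. At stage $\alpha$ such copies are dense, by σ-closedness [9] and Lemma 6. So the construction is possible.

By Lemma 1, it suffices to show that no copy lies $\le^*$-below a member of every $\mathcal A_\alpha$. Suppose that $Y\le^*B^\alpha\in\mathcal A_\alpha$ for all $\alpha$. Then $B^\xi$ is a predecessor of $B^\alpha$ whenever $\xi<\alpha$. Let $\beta^\alpha_\Omega$ be the ordinals attached to $B^\alpha$.

Write each $Y\cap\Omega$ as an $\omega$-sum or $\omega^*$-sum of bounded sets $Y_{\Omega,n}$. Regard the members of $\mathfrak U(Y_{\Omega,n})$ as ultrafilters on $L$. There are countably many of these ultrafilters in total. For $u\in\mathfrak U(Y_{\Omega,n})$, call $\alpha$ *bad for* $u$ if $B^\alpha\in u$ and every member of $u$ has rank $>\beta^\alpha_\Omega$.

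If $\alpha$ is bad for $u$, then by (T1) $u$ contains a piece $Q^\alpha\subseteq\Omega$ of $B^\alpha$. If $\xi<\alpha$ are both bad for $u$, then $Q^\xi\cap Q^\alpha\in u$, so (T2) gives $\operatorname{rk}Q^\xi>\operatorname{rk}Q^\alpha$. Thus only finitely many ordinals are bad for $u$. Fix $\alpha$ that is bad for none of our ultrafilters.

Each $u\in\mathfrak U(Y_{\Omega,n})$ now contains a set $X_u\subseteq Y_{\Omega,n}$ with $\operatorname{rk}(X_u\cap B^\alpha)\le\beta^\alpha_\Omega$. By Lemma 3, the union of these finitely many sets contains a copy $Z_{\Omega,n}$ of $Y_{\Omega,n}$. The set $Z=\bigcup_{\Omega,n}Z_{\Omega,n}$ is a copy of $L$ inside $Y$. By (R1) and (R2),
$$\operatorname{rk}(Z\cap B^\alpha\cap\Omega)\le\beta^\alpha_\Omega+1<\lambda$$
for every cell $\Omega$. By Lemma 5, $Z$ is incompatible with $B^\alpha$. This contradicts $Y\le^*B^\alpha$. ∎

## 4. Finite rank: proof of Theorem B

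An indecomposable order that embeds in a finite sum embeds in one of the summands. Indecomposability is preserved under equimorphism. A decomposition as in clause 2 of the definition of $F(L)$ is obtained from (L2) by merging summands. The next lemma justifies clause 3.

**Lemma 7.** *Up to equimorphism, there are finitely many countable indecomposable orders of each finite rank. Each infinite one has the form described in clause 3.*

*Proof.* Use induction on rank. In rank $0$ there is only the singleton. Represent an infinite indecomposable $L$ by a sum of orders $L_i$ as in (L2). Each $L_i$ has smaller rank, since $L_i\cdot n$ embeds in $L$ for every $n$. So the $L_i$ have finitely many equimorphism types. Let $K_1,\dots,K_r$ represent the maximal ones.

Every $L_i$ embeds in some $K_j$, and every $K_j$ embeds in infinitely many $L_i$. Hence $L$ is equimorphic to $(K_1+\dots+K_r)\cdot\omega$ or $(K_1+\dots+K_r)\cdot\omega^*$. There are finitely many such possibilities. ∎

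For now, $F(L)$ denotes any forest produced by the recursion. Its uniqueness is shown in Section 7.

For a poset $P$, let $R(P)$ consist of the functions from infinite subsets of $\mathbb N$ to $P$. Put $q\le p$ if $\operatorname{dom}q\subseteq\operatorname{dom}p$ and $q(n)\le p(n)$ on $\operatorname{dom}q$. Two such functions are compatible exactly when their values are compatible at infinitely many coordinates. So the canonical dense map $P\to\operatorname{ro}(P)\setminus\{0\}$ induces a dense map after applying $R$. Consequently $P\equiv Q$ implies $R(P)\equiv R(Q)$. Directly from the definitions,
$$P_{E\sqcup F}\cong P_E\times P_F,\qquad P_{F^+}\cong R(P_F).$$

The equivalence $\mathbb P(L)\equiv P_{F(L)}$ therefore follows by induction from Lemma 2 and the next lemma, whose first part is essentially in [9, §6].

**Lemma 8.** *(a) For a decomposition as in clause 2, $\mathbb P(L)\equiv\prod_i\mathbb P(L_i)$.*

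*(b) If $L=(K_1+\dots+K_r)\cdot\omega$ or $L=(K_1+\dots+K_r)\cdot\omega^*$, with the $K_j$ as in clause 3, then $\mathbb P(L)\equiv\prod_jR(\mathbb P(K_j))$.*

*Proof.* (a) Let $f:L\to L$ be an embedding. Choose $g(i)$ so that $f[L_i]\cap L_{g(i)}$ contains a copy of $L_i$. The function $g$ is nondecreasing.

Suppose that $i$ is the largest index with $g(i)>i$. Then $g(i)=g(i+1)=i+1$. So $L_i+L_{i+1}$ embeds in $L_{i+1}$ and is indecomposable, a contradiction. Symmetrically, $g(i)<i$ is impossible. Thus the unions $\bigcup_iC_i$, with $C_i\in\mathbb P(L_i)$, are dense in $\mathbb P(L)$.

(b) Let $K_{j,n}$ be the $n$th occurrence of $K_j$ in the sum. Send $(p_1,\dots,p_r)$ to the union of the copies $p_j(n)$, each placed in $K_{j,n}$. This is an order isomorphism onto a subset of $\mathbb P^\uparrow(L)$. We show that its range is dense.

Let $f:L\to L$ be an embedding. Each $f[K_{j,n}]$ lies in finitely many summands, so its intersection with some $K_{j',n'}$ contains a copy of $K_j$. Incomparability gives $j'=j$. For fixed $j$ the map $n\mapsto n'$ is injective, because $K_j+K_j$ does not embed in $K_j$. So $f[L]$ contains an element of the range. ∎

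### Sections and ultrafilters

Let $I_F=\{(v,s):v\in F,\ s\in\mathbb N^{|v|-1}\}$. For $p\in P_F$, let $I(p)=\{(v,s):s\in p_{v^-}\}$ be the set of indices of its sections.

For a family $x=(x(i))_{i\in I_F}$ of infinite subsets of $\mathbb N$, let $p^x$ be the unique condition with $p^x(i)=x(i)$ for all $i\in I(p^x)$. It is built from the roots upward. Every condition has this form. Inclusions between families are understood coordinatewise.

**(P1)** The extensions of $p^x$ are exactly the conditions $p^y$ with $y\subseteq x$.

**(P2)** If $y\subseteq^*x$, then $p^y\le^*p^x$.

The first statement is immediate. For the second, if $z\subseteq y$, then $p^{z\cap x}$ extends both $p^z$ and $p^x$.

Given $p^x$ and fewer than $\mathfrak t$ dense sets, use (P1) to build a $\subseteq^*$-decreasing sequence of families, starting at $x$, whose conditions meet these sets. Take coordinatewise pseudo-intersections at limit stages and at the end. By (P2), the final condition is $\le^*p^x$ and is $\le^*$ a member of each dense set. This completes the proof of Theorem B. ∎

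For an ultrafilter $Z$ on a set $D$ and ultrafilters $U_s$ on $\mathbb N$, write
$$\sum_{s\to Z}U_s=\{A\subseteq D\times\mathbb N:\{s:A_s\in U_s\}\in Z\},$$
where $A_s$ is the section of $A$ at $s$. It suffices that $U_s$ be defined for $Z$-almost all $s$. Write $f(U)=\{A:f^{-1}[A]\in U\}$.

**(P3)** Let $W_i$ $(i\in I_F)$ be nonprincipal ultrafilters, and let $G$ be the filter generated by $\{p^x:x\in\prod_iW_i\}$. Then
$$G_v=\sum_{s\to G_{v^-}}W_{(v,s)},$$
where $G_*$ is the ultrafilter on the one-point set $\mathbb N^0$.

Indeed, each $p^x_v$ belongs to the sum. Conversely, if $A$ belongs to the sum, choose $x\in\prod_iW_i$ with $A_s\in W_{(v,s)}$ for all $s\in p^x_{v^-}$. Replacing $x(v,s)$ by $A_s$ for these $s$ gives $p^x_v\subseteq A$.

Every condition belongs to such a filter. It follows that, for each $A\subseteq\mathbb N^{|v|}$, the conditions with $p_v\subseteq A$ or $p_v\cap A=\emptyset$ are dense. This is why $G_v$ is an ultrafilter for generic $G$.

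## 5. The model

We arrange that, at each stage in $S$, only countably many isomorphism types of P-points ever acquire a pseudo-intersection. Pseudo-intersections are always infinite.

Controlling diagonalized ultrafilters in this way is an idea of Shelah and Spinas [16]. The use of a finite support iteration of Laver-type forcings guided by $\diamondsuit$ follows Brendle [5]. Lemma 10 is a rank argument of the kind introduced in [3] and developed in [6].

### The iteration

Fix $e:\mathbb N\to\mathbb N$ with every fibre infinite. For nonprincipal ultrafilters $\vec W=(W_i)_{i<\omega}$ and $t\in\mathbb N^{<\omega}$, put $W_t=W_{e(|t|)}$. The forcing $\mathbb L(\vec W)$ consists of the trees $T\subseteq\mathbb N^{<\omega}$ with a stem such that $\{j:t^\frown j\in T\}\in W_t$ for every $t\in T$ extending the stem. It is ordered by inclusion and is σ-centered. If $\ell$ is the generic branch, then $\{\ell(n):e(n)=i\}$ is a pseudo-intersection of $W_i$.

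Assume CH and $\diamondsuit(S)$, so that $2^{\aleph_1}=\aleph_2$. Fix a bijection $b:\omega_2\to H(\omega_2)$ and a diamond sequence $(d_\delta)_{\delta\in S}$. We define a finite support iteration $(\mathbb R_\gamma)_{\gamma\le\omega_2}$, represented inside $H(\omega_2)$ in the usual way. Let $V_\gamma$ be the intermediate models, $V^*=V_{\omega_2}$, and $\mathcal H_\gamma=H(\omega_1)^{V_\gamma}$. All iterands will be σ-centered and of size at most $\aleph_1$, so CH holds in $V_\gamma$ for $\gamma<\omega_2$.

At a stage outside $S$, add a Cohen real. At a stage $\delta\in S$, work in $V_\delta$ as follows.

1. If $b[d_\delta]$ is an $\mathbb R_\delta$-name for a set of reals, let $X_\delta\subseteq\mathcal H_\delta$ be the set of objects coded by these reals. Otherwise let $X_\delta=\emptyset$.
2. Choose a transitive $N_\delta\prec H(\omega_2)^{V_\delta}$ of size $\aleph_1$ having $X_\delta$ and all $\mathcal H_\xi$ $(\xi\le\delta)$ as elements.
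3. Choose nonprincipal ultrafilters $\vec W^\delta=(W_i^\delta)_{i<\omega}$ that are *generic over* $N_\delta$. This means that $\prod_iW_i^\delta$ meets every dense subset of the full product $([\mathbb N]^\omega,\subseteq)^\omega$ that lies in $N_\delta$.
4. Force with $\mathbb L(\vec W^\delta)$.

For step 3, meet the $\aleph_1$ dense sets along a coordinatewise $\subseteq^*$-decreasing $\omega_1$-sequence. The coordinates generate ultrafilters because $N_\delta$ contains all reals of $V_\delta$.

We use the following standard facts. In $V^*$, $\mathfrak c=\aleph_2$. If $\operatorname{cf}\gamma>\omega$, then $\mathcal H_\gamma=\bigcup_{\xi<\gamma}\mathcal H_\xi$. Every tail of the iteration is Knaster, so its square is ccc. In particular we have *covering*: every countable subset of $V_\delta$ in $V^*$ is contained in a countable set of $V_\delta$.

**Lemma 9 (Reflection).** *In $V^*$, let $X\subseteq\mathcal H_{\omega_2}$. For stationarily many $\delta\in S$,*
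$$(\mathcal H_\delta,\in,X_\delta)\prec(\mathcal H_{\omega_2},\in,X).$$

*Proof.* Take a name $\dot C$ for the set of codes of elements of $X$. We may assume that it consists of all pairs $(\tau,a)$ where $\tau$ is a nice name for a real and $a\Vdash\tau\in\dot C$.

For all $\delta\in S$ in some club, $\dot C\cap b[\delta]$ consists exactly of those pairs in $\dot C$ for which $\tau$ is an $\mathbb R_\delta$-name and $a\in\mathbb R_\delta$. We can also require that $\mathbb R_\delta$ contain a maximal antichain deciding "$\tau\in\dot C$" for each nice $\mathbb R_\delta$-name $\tau$. If moreover $d_\delta=b^{-1}[\dot C]\cap\delta$, then $X_\delta=X\cap\mathcal H_\delta$.

These $\delta$ form a stationary set, which remains stationary by the ccc. In $V^*$, the structure $(\mathcal H_\delta,\in,X\cap\mathcal H_\delta)$ is an elementary substructure for all $\delta\in S$ in a club. ∎

### Which ultrafilters are diagonalized

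Call $\mathcal F\subseteq[\mathbb N]^\omega$ *σ-directed* if every countable subfamily has a $\subseteq^*$-lower bound in $\mathcal F$. By covering, a P-point of $V_\delta$ remains σ-directed in every later model.

**Lemma 10.** *Let $\mathcal F$ be σ-directed and have no pseudo-intersection. Suppose that $\mathcal F$ is contained in no nonprincipal ultrafilter of the form $f(W_i)$. Then $\mathbb L(\vec W)$ adds no pseudo-intersection of $\mathcal F$.*

*Proof.* Let $\dot y$ name an infinite set, with increasing enumeration $(\dot y_n)$. Say that $t$ *favors* $\dot y_n=k$ if no condition with stem $t$ forces $\dot y_n\ne k$. This implies $k\ge n$. Let $K_t$ be the set of all $k$ favored by $t$ for some $n$.

Put $\rho_n(t)=0$ if $t$ favors some value of $\dot y_n$. For other $t$, recursively let $\rho_n(t)$ be the least $\xi>0$ such that $\{j:\rho_n(t^\frown j)<\xi\}\in W_t$.

Every node receives a rank. Otherwise there is a condition all of whose nodes from the stem upward are unranked. But an extension deciding $\dot y_n$ has a stem of rank $0$, since conditions with the same stem are compatible.

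If $\rho_n(t)=1$, choose $f_{t,n}$ such that $t^\frown j$ favors $\dot y_n=f_{t,n}(j)$ for $W_t$-almost all $j$. The ultrafilter $f_{t,n}(W_t)$ is nonprincipal, since otherwise $t$ would itself favor a value. By the hypotheses and σ-directedness, there is a single $A\in\mathcal F$ such that:

- $K_t\setminus A$ is infinite whenever $K_t$ is infinite;
- $A\notin f_{t,n}(W_t)$ whenever $\rho_n(t)=1$.

Suppose that a condition $T$ with stem $t$ forces $\dot y\subseteq A\cup m$, where $m<\omega$. Then $K_{t'}\subseteq A\cup m$ for every $t'\in T$ extending $t$. In particular $K_t$ is finite, so $\rho_n(t)>0$ for some $n$.

Choose $t'\in T$ extending $t$ with the least positive value of $\rho_n$. Almost all successors of $t'$ lie in $T$ and have smaller rank, so $\rho_n(t')=1$. For almost all $j$ we have $f_{t',n}(j)\in K_{t'^\frown j}\subseteq A\cup m$. Hence $A\in f_{t',n}(W_{t'})$, a contradiction. ∎

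Recall that $A$ *splits* $x$ if $x\cap A$ and $x\setminus A$ are both infinite.

**Lemma 11.** *Let $\delta\in S$, and let $U$ be a nonprincipal P-point of $V_\delta$ that has a pseudo-intersection in $V^*$. Then, in $V_\delta$, $U=f(W_i^\delta)$ for some $i$ and some permutation $f$.*

*Proof.* Let $\gamma>\delta$ be least such that $U$ has a pseudo-intersection $y\in V_\gamma$. Then $\gamma$ does not have uncountable cofinality. Fix a name $\dot y$ for $y$.

Suppose that $\gamma$ is a limit, say $\gamma=\sup_n\gamma_n$ with $\delta\le\gamma_n<\gamma$. Let $z_n$ be the set of numbers that are not forced out of $\dot y$ by any condition in the generic filter on $\mathbb R_{\gamma_n}$. Then $y\subseteq z_n\in V_{\gamma_n}$. Since supports are finite, every $A\in U$ almost contains some $z_n$. But no $z_n$ is a pseudo-intersection of $U$, so σ-directedness gives an $A\in U$ that almost contains none of them. This is a contradiction.

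The same argument rules out a Cohen step, with $z_n$ defined from the first $n$ bits of the Cohen real.

Thus $\gamma=\eta+1$ for some $\eta\in S$ with $\eta\ge\delta$. By Lemma 10 in $V_\eta$, $U$ is contained in a nonprincipal ultrafilter $W=f(W_i^\eta)$. By genericity, $f$ is injective on a set in $W_i^\eta$, so we may take $f$ to be a permutation. If $\eta=\delta$, we are done.

Suppose $\eta>\delta$, and work in $V_\eta$. Let $\mathcal D\in N_\eta$ consist of the infinite sets $x$ such that either

(i) no set in $V_\delta$ splits $x$, or

(ii) there is a sequence $(A_n)\in V_\delta$ of sets not splitting $x$ for which $\{n:x\subseteq^*A_n\}\notin V_\delta$.

We show that $\mathcal D$ is dense. Suppose that no infinite subset of $x$ satisfies (i). Repeatedly split $x$, along a binary tree, by sets from $V_\delta$. By covering, all the sets used occur in one sequence $(A_n)\in V_\delta$. Let $K$ be the set of $z\subseteq\mathbb N$ for which some infinite subset of $x$ is almost contained in $A_n$ for $n\in z$ and almost disjoint from $A_n$ for $n\notin z$. Then $K$ is closed and uncountable.

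The set $K$ is coded in some $V_\xi$ with $\delta\le\xi<\eta$. So $V_\xi$ contains a code for a continuous injection $2^\omega\to K$. The image of a real in $V_\eta\setminus V_\xi$ is a point of $K$ outside $V_\xi$. This gives a subset of $x$ satisfying (ii), and proves density.

Since $W$ is generic over $N_\eta$, there is $x\in W\cap\mathcal D$. In case (i), $x$ is a pseudo-intersection of $U$ in $V_\eta$, contrary to the choice of $\gamma$. In case (ii),
$$\{n:x\subseteq^*A_n\}=\{n:A_n\in U\}\in V_\delta,$$
again a contradiction. ∎

Call an infinite $y\in V^*$ *$\delta$-tame* if, for every countable $\mathcal A\subseteq P(\mathbb N)$ in $V_\delta$, there is $c\in V_\delta$ such that $y\subseteq^*c$ and no member of $\mathcal A$ splits $c$.

**Proposition 12.** *If $\delta\in S$ and $y$ is $\delta$-tame, then*
$$U_y=\{A\in P(\mathbb N)\cap V_\delta:y\subseteq^*A\}$$
*equals $f(W_i^\delta)$ for some $i$ and some permutation $f\in V_\delta$.*

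*Proof.* For $\mathcal A$ and $c$ as in the definition,
$$U_y\cap\mathcal A=\{A\in\mathcal A:c\subseteq^*A\}\in V_\delta.$$
By CH in $V_\delta$, the set $U_y$ is therefore coded by a function $h:\omega_1\to2$ all of whose proper initial segments lie in $V_\delta$.

We recall the standard argument that $h\in V_\delta$. Otherwise, work in $V_\delta$ below a condition of the tail forcing that forces $\dot h$ to be a new function of this kind. For each $\alpha<\omega_1$, choose two conditions that force the same value of $\dot h\restriction\alpha$ and different values of $\dot h\restriction\alpha'$, for some $\alpha'>\alpha$. The pairs chosen for $\alpha$ and $\beta$ are incompatible in the square of the forcing whenever $\alpha'\le\beta$. This contradicts the ccc of the square.

So $U_y\in V_\delta$, and tameness shows that it is a P-point there. Apply Lemma 11. ∎

## 6. Proof of Theorem C

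### Generic filters with lower bounds

Work in $V^*$. Fix a forest $F$, a condition $p_0\in P_F$, and a set $X\subseteq\mathcal H_{\omega_2}$. Choose $\delta$ as in Lemma 9 with $p_0\in V_\delta$, and write $N=N_\delta$. Ultrafilters and their sums are computed in $V_\delta$.

Reindex $\vec W^\delta$ as $\vec W=(W_i)_{i\in I}$, where $I=I_F\sqcup\mathbb N$. Apply a permutation to each ultrafilter so that $p_0(i)\in W_i$ for $i\in I(p_0)$. These changes are coded in $\mathcal H_\delta\subseteq N$, so they preserve genericity and Proposition 12.

Let $G$ be the filter on $P_F\cap V_\delta$ defined in (P3). It contains $p_0$ and has three further properties.

**(G1)** $G$ is generic over $N$. This follows from (P1) and the genericity of $\vec W$.

**(G2)** $G$ has a $\le^*$-lower bound in $V^*$. By (P2), we can take $p^x$, where each $x(i)$ is a pseudo-intersection of $W_i$.

**(G3)** For every $p\in G$, we have $G\in N[\vec W\restriction I(p)]$. Indeed, $G$ is generated by the conditions $q\le p$ such that $q(i)\in W_i$ for all $i\in I(q)$.

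**Proof of Theorem C(a).** Given $p_0$ and dense sets $\mathcal D_\xi$ $(\xi<\omega_1)$, take $X=\{(\xi,p):p\in\mathcal D_\xi\}$. By elementarity, each $\mathcal D_\xi\cap V_\delta$ is dense in $P_F\cap V_\delta$, and it belongs to $N$. By (G1) and (G2), some condition is $\le^*p_0$ and is $\le^*$ a member of every $\mathcal D_\xi$. ∎

For the one-point forest, this gives $\mathfrak h=\aleph_2$ in $V^*$. In particular, every infinite set has an infinite subset that is split by no set in $V_\delta$.

The next two lemmas hold in the setting above.

**Lemma 13.** *In $V_\delta$, let $J\subseteq I$, let $Z$ be an ultrafilter on a set $D\subseteq\mathbb N^{<\omega}$, let $k:D\to I\setminus J$, and let $(f_s)_{s\in D}$ be permutations. Then*
$$U=\sum_{s\to Z}f_s(W_{k(s)})\notin N[\vec W\restriction J].$$

*Proof.* For $x\in([\mathbb N]^\omega)^{I\setminus J}$, put
$$A(x)=\bigcup_{s\in D}\{s\}\times f_s[x(k(s))].$$
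Splitting each coordinate of $x$ into two disjoint infinite sets gives extensions $x_0,x_1$ with $A(x_0)\cap A(x_1)=\emptyset$. So $\{x:A(x)\notin U\}$ is dense.

If $U\in N[\vec W\restriction J]$, then this dense set is also in that model. By the product lemma, it contains some $x\in\prod_{i\notin J}W_i$. But for such $x$, the definition of $U$ gives $A(x)\in U$. ∎

**Lemma 14.** *In $V_\delta$, the ultrafilters $G_w$, for $w\in F\cup\{*\}$, are pairwise non-isomorphic.*

*Proof.* Regard $*$ as lying below all of $F$. Given distinct $w,w'$, we may assume $w\not\le w'$. Put $J=\{(u,s)\in I_F:u\le w'\}$. By (P3), $G_{w'}\in N[\vec W\restriction J]$. By (P3) and Lemma 13, $G_w$ is not in this model. An isomorphism between them would lie in $\mathcal H_\delta\subseteq N$, which is impossible. ∎

### Proof of Theorem C(b)

Suppose that $p_0\in P_F$ forces that $\dot H$ is a $P_E$-generic filter over $V^*$ for which the conclusion fails. Apply the construction above to
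$$X=\{(p,q):p\le p_0\text{ and }p\Vdash q\in\dot H\},$$
and put
$$H=\{q:\exists p\in G\ (p,q)\in X_\delta\}\in V_\delta.$$

**Step 1. Properties of $H$.**

**(H1)** $H$ is a filter on $P_E\cap V_\delta$ meeting every dense set definable over $\mathcal H_\delta$ with parameters. In particular, each $H_v$ is an ultrafilter of $V_\delta$.

Each instance is a density statement about $X$, so this follows from elementarity and (G1).

**(H2)** $H\in N[\vec W\restriction I(p)]$ for every $p\in G$, by (G3).

**(H3)** In $V_\delta$, there is no initial embedding $\varphi:E\to F$ with $H_v\cong G_{\varphi(v)}$ for all $v$.

To see this, fix $\varphi$ and bijections $g_v:\mathbb N^{|\varphi(v)|}\to\mathbb N^{|v|}$ in $V_\delta$. By the choice of $p_0$, there are densely many $p\le p_0$ for which some $v$ and $q$ satisfy
$$(p,q)\in X,\qquad g_v[p_{\varphi(v)}]\cap q_v=\emptyset.$$
By elementarity and (G1), this happens for some $p\in G$ and $q\in H$. Hence $g_v(G_{\varphi(v)})\ne H_v$ for some $v$.

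**(H4)** $H$ has a $\le^*$-lower bound $r\in P_E$ in $V^*$.

The lower bound from (G2) forces $H\subseteq\dot H$. The conditions of $P_E$ that are either $\le^*$-lower bounds of $H$ or incompatible with a member of $H$ form a dense set in $V^*$. A generic filter containing $H$ must meet this set in a lower bound.

**Step 2. We may assume that every section of $r$ is $\delta$-tame.**

First shrink $r$ so that none of its sections is split by a set in $V_\delta$. For $i\in I(r)$, put
$$U_i=\{A\in P(\mathbb N)\cap V_\delta:r(i)\subseteq^*A\}.$$
Every extension of $r$ is again a lower bound of $H$, and it gives the same $U_i$ at the indices that remain. Since $r$ is compatible with every member of $H$, we have:

$(\dagger)$ For every $q\in H$ there is $r'\le r,q$. For any such $r'$ and every $i\in I(r')$, $q(i)\in U_i$.

For each section of $r$ that is not tame, choose a countable family witnessing this. Cover all these families by one countable $\mathcal A\in V_\delta$. By (H1), there is $q\in H$ none of whose sections is split by a member of $\mathcal A$. Take $r'$ from $(\dagger)$. For $i\in I(r')$ we have $r(i)\subseteq^*q(i)$, so no subfamily of $\mathcal A$ witnesses a failure of tameness for $r(i)$. Thus all sections of $r'$ are tame. Replace $r$ by $r'$.

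By Proposition 12 and covering, there is a countable permutation group $\Gamma\in V_\delta$ such that every $U_i$, for $i\in I(r)$, belongs to the countable set
$$\mathcal U=\{f(W_j):f\in\Gamma,\ j\in I\}\in V_\delta.$$

**Step 3. A description of $H$ inside $V_\delta$.**

The sequence $(U_i)_{i\in I(r)}$ need not belong to $V_\delta$. We extend it to a sequence that does.

Choose a countable $\mathcal A'\in V_\delta$ that separates distinct members of $\mathcal U$. By (H1), there is $q\in H$ such that:

(i) no section of $q$ is split by a member of $\mathcal A'$;

(ii) $g[q(i)]\cap q(i')$ is finite for all $g\in\Gamma$ and all distinct $i,i'\in I(q)$.

Such conditions are dense. Each of these countably many requirements can be met by shrinking one or two coordinates of a family $x$, and it persists under $\subseteq^*$; now use (P1). By $(\dagger)$, we may assume $r\le q$.

In $V_\delta$, let $D$ be the set of $i\in I(q)$ such that $q(i)$ belongs to a member of $\mathcal U$. By (i), that member is unique. Still in $V_\delta$, write it as $f_i(W_{k(i)})$, with $f_i\in\Gamma$. Then $I(r)\subseteq D$, and
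$$U_i=f_i(W_{k(i)})\quad\text{for }i\in I(r).$$

The map $k:D\to I$ is injective. If $k(i)=k(i')$ with $i\ne i'$, then $f_i^{-1}[q(i)]\cap f_{i'}^{-1}[q(i')]$ belongs to $W_{k(i)}$ and is infinite, contrary to (ii).

For $v\in E$, put $D_v=\{s:(v,s)\in D\}$. We claim that $D_v\in H_{v^-}$ and
$$H_v=\sum_{s\to H_{v^-}}f_{(v,s)}(W_{k(v,s)}).\tag{1}$$

Let $A\in H_v$, and put
$$B=\{s\in D_v:A_s\in f_{(v,s)}(W_{k(v,s)})\}\in V_\delta.$$
If $B\notin H_{v^-}$, choose $q'\in H$ with $q'_v\subseteq A$ and $q'_{v^-}\cap B=\emptyset$. Take $r'\le r,q'$ and $s\in r'_{v^-}$. By $(\dagger)$, $A_s\supseteq q'(v,s)\in U_{(v,s)}$. So $s\in B\cap q'_{v^-}$, a contradiction.

Thus $B\in H_{v^-}$. This gives $D_v\in H_{v^-}$ and the inclusion $\subseteq$ in (1). Both sides are ultrafilters, so they are equal.

**Step 4. The embedding.**

Let $Z_v$ be the ultrafilter on $I$ obtained as the image of $H_{v^-}$ under $s\mapsto k(v,s)$.

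For every $p\in G$ we have $I(p)\in Z_v$. Otherwise, (1) and Lemma 13 give $H_v\notin N[\vec W\restriction I(p)]$, contrary to (H2).

In particular $I_F\in Z_v$. Since $F$ is finite, $Z_v$ concentrates on $\{w\}\times\mathbb N^{|w|-1}$ for a unique $w\in F$. Define $\varphi(v)=w$. For every $p\in G$, the ultrafilter $Z_v$ contains $\{w\}\times p_{w^-}$. Hence
$$Z_v\text{ is the image of }G_{w^-}\text{ under }t\mapsto(w,t).\tag{2}$$

Write $k(v,s)=(w,t(s))$ for $H_{v^-}$-almost all $s$. Since $k$ is injective, (2) shows that $s\mapsto t(s)$ witnesses $H_{v^-}\cong G_{w^-}$. By (1) and (P3), the map
$$(s,n)\mapsto\big(t(s),f_{(v,s)}^{-1}(n)\big)$$
witnesses $H_v\cong G_w$. So for every $v\in E$,
$$H_{v^-}\cong G_{\varphi(v)^-},\qquad H_v\cong G_{\varphi(v)}.\tag{3}$$

The map $\varphi$ is injective. Indeed, by (2), $\varphi(v)$ determines $Z_v$, while the ultrafilters $Z_v$ concentrate on the pairwise disjoint sets $k[\{v\}\times D_v]$.

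Put $\varphi(*)=*$. By (3),
$$G_{\varphi(v^-)}\cong H_{v^-}\cong G_{\varphi(v)^-}.$$
Lemma 14 gives $\varphi(v^-)=\varphi(v)^-$ for every $v\in E$. An injection with this property is an initial embedding. Together with (3), this contradicts (H3), and (b) is proved.

Finally, if $P_E\equiv P_F$ in $V^*$, then (b) gives initial embeddings in both directions. Since the forests are finite, $E\cong F$. By (a), no $P_F$ is equivalent to $\mathrm{Col}(\omega_1,\mathfrak c)$. This completes the proof of Theorem C. ∎

## 7. Proof of Corollary D

CH and $\diamondsuit(S)$ can be forced by adding a Cohen subset of $\omega_1$ and then one of $\omega_2$. So every model has a forcing extension satisfying the conclusion of Theorem C.

For countable orders, scatteredness, rank and embeddability are absolute to forcing extensions. Indecomposability is $\Pi^1_2$, so it is absolute by Shoenfield's theorem. Hence any computation of $F(L)$ remains valid in every forcing extension. Applying Theorems B and C in a suitable extension shows that all computations give isomorphic forests. Thus $F(L)$ is well defined up to isomorphism.

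Each of the three conditions in the corollary implies $\mathbb P(L)\equiv\mathbb P(L')$ in every forcing extension. For the first, use Lemma 2 and the fact that every countable non-scattered order is equimorphic to $\mathbb Q$. For the other two, use Theorems A and B.

Conversely, work in a model given by Theorem C. Non-scattered orders give forcings that add reals [13], whereas scattered orders do not [9]. Scattered orders of infinite rank give $\mathrm{Col}(\omega_1,\mathfrak c)$, which is equivalent to no $P_F$. Two orders of finite rank give equivalent forcings only if their forests are isomorphic. So there are no other equivalences. ∎
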